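\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{The Exact Number of Active Links in Rate-Constrained Wireless Networks with Fading Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many of $n$ interfering links with independent fading can operate simultaneously at a prescribed rate $\lambda$. For Rayleigh fading and on-off transmission, the bounds of Ebrahimi and Khandani agree to first order only as $\lambda\to0$ or $\lambda\to\infty$. We prove that, for every $\lambda>0$, the optimum is asymptotically almost surely one of two explicit consecutive integers, equal to $(\log n-\log\log n)/\lambda+O(1)$, and we find its asymptotic distribution. We then remove the on-off restriction. With arbitrary power control the optimum is again concentrated on two explicit integers, and it is larger by $\frac{1}{2\lambda}\log\log n+O(1)$. For on-off transmission we also remove the Rayleigh assumption: a single formula gives the optimum within a factor $1+o(1)$, whenever it tends to infinity, for every fading law with finite mean and for rates and powers that vary arbitrarily with $n$. Finally, we show that the known loss of a factor $\log\log n$ in the noise-limited regime cannot be avoided at constant transmit power.
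\end{abstract}

\begin{IEEEkeywords}
Wireless networks, fading, link activation, power control, second moment method, two-point concentration.
\end{IEEEkeywords}

\section{Introduction}

The number of transmissions that can share one wireless channel is limited by their mutual interference. Since the work of Gupta and Kumar \cite{GK}, this limit has been studied through its growth with the size of the network. When fading matters more than distance, a standard model takes the channel gains to be independent and identically distributed \cite{GHH}. For $n$ single-hop links with Rayleigh fading, Ebrahimi, Maddah-Ali, and Khandani \cite{EMK} showed that the best sum rate is asymptotic to $\log n$. Their scheme gives each active link a vanishing rate.

Ebrahimi and Khandani \cite{EK} then asked for the largest number $k^*$ of links that can be switched on, at a common power, so that each supports a fixed rate $\lambda$. They proved that $\lambda k^*<\log n-\log\log n+O(1)$ with high probability, and they analyzed two strategies. The first (TBLAS) thresholds the direct gains and supports about $(\log n)/(e^\lambda-1)$ links. The second (DTBLAS) also thresholds the cross gains and selects a maximum clique of the resulting graph. Their optimality theorem states that the fraction of the upper bound attained by DTBLAS tends to one as $\lambda\to0$ or $\lambda\to\infty$. At every fixed rate this fraction is less than one. It is about $0.85$ at $\lambda=1$.

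Later work treated other fading laws up to constant factors. Cui \emph{et al.} \cite{Cui} gave the upper bound $O(n^{1/3})$ for laws with finite variance. Shariatpanahi \emph{et al.} \cite{Sh} gave lower bounds for a wide class of laws and showed that activating the strongest links is order-optimal under Nakagami fading. Halld\'orsson and Tonoyan \cite{HT} bounded the expected optimum for co-located links between constant multiples of $g_n$ and $g_n+\log n$, where $g_n$ is an approximate solution of $n\PP(g>x)=x$ for a unit-mean gain $g$. Their upper bound allows power control. To our knowledge, the leading constant at a fixed rate has not been determined, even for Rayleigh fading.

In this paper, we determine $k^*$ for Rayleigh fading to within one link, at every rate, together with its asymptotic distribution (Theorem~\ref{th:ray}). In particular, $k^*\sim\lambda^{-1}\log n$. We then remove each of two assumptions of \cite{EK} in turn. For any fading law with finite mean, $k^*$ is asymptotic to the solution of $k=nq_k$, where $q_k$ is the probability that a link meets its rate against $k-1$ interferers (Theorem~\ref{th:gen}). For Rayleigh fading with arbitrary power control, we again locate the optimum to within one link (Theorem~\ref{th:pc}). Power control raises the throughput by $\frac12\log\log n+O(1)$, so on-off transmission is optimal in the first term but not in the second. We also supply the converse to the noise-limited scheme of \cite{EK} (Theorem~\ref{th:nl}).

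Our lower bounds use the second moment method, as in the study of cliques \cite{BE} and of submatrices with large average \cite{BDN}. In \cite{EK} this method is applied after the gains have been thresholded. We apply it to the feasible sets themselves. For general fading, we amplify a weak second moment bound by a concentration inequality, an idea due to Frieze \cite{Fr}. For power control, we use a change of variables of Kac--Rice type and a weighted second moment in the spirit of Achlioptas and Peres \cite{AP}.

Section~\ref{sec:model} sets up the problem. Sections~\ref{sec:up} and \ref{sec:low} develop upper and lower bounds, which Section~\ref{sec:opt} combines. Power control is treated in Section~\ref{sec:pc} and the noise-limited regime in Section~\ref{sec:nl}. Section~\ref{sec:con} concludes.

\emph{Notation:} Logarithms are natural. Probability and expectation are written $\PP$ and $\EE$. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to one as $n\to\infty$. We write $X_n\sim x_n$ if $X_n/x_n\to1$, in probability when $X_n$ is random. The letters $c$ and $C$ denote positive constants that may depend on $\lambda$ and $\rho$ and may change from line to line.

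\section{Network Model and Problem Formulation}\label{sec:model}

There are $n$ transmitter-receiver pairs, and $g_{ji}\ge0$ is the power gain from transmitter $j$ to receiver $i$. Receivers treat interference as noise. Except in Section~\ref{sec:pc}, all active transmitters use the same power, and $\rho$ is its ratio to the noise power. A set $\A$ of links is \emph{feasible} if
\[
\log\Big(1+\frac{g_{ii}}{1/\rho+I_i}\Big)\ge\lambda\quad\text{for all }i\in\A,
\qquad\text{where } I_i=\sum_{j\in\A\setminus\{i\}}g_{ji}.
\]
The size of the largest feasible set is $k^*$, and the optimal throughput is $\lambda k^*$. With $\gamma=e^\lambda-1$ and $H_i=g_{ii}/\gamma-1/\rho$, feasibility reads
\begin{equation}\label{eq:feas}
I_i\le H_i\quad\text{for all }i\in\A .
\end{equation}
We call $H_i$ the \emph{tolerance} of link $i$, and we work in two settings.

\emph{Rayleigh model:} All gains are independent and exponential with mean one, and $\lambda,\rho>0$ are fixed. This is the model of \cite{EK}.

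\emph{General model:} The cross gains $g_{ji}$, $j\ne i$, are i.i.d.\ with a fixed law of finite positive mean, normalized to one. The tolerances are i.i.d., are independent of the cross gains, and have an arbitrary law that may depend on $n$. Feasibility is defined by \eqref{eq:feas}. Thus the law of the direct gains, the rate, and the power may all vary with $n$.

Subsets of feasible sets are feasible. Moreover, the condition at receiver $i$ involves only $H_i$ and $(g_{ji})_{j\neq i}$, so conditions at different receivers are independent.

Let $S_N$ be a sum of $N$ independent cross gains, and let $H$ be an independent tolerance. Define
\begin{equation}\label{eq:k0}
q_k=\PP(S_{k-1}\le H),\qquad k_0=\max\{k\ge1:\ nq_k\ge k\},
\end{equation}
with $k_0=0$ if the set is empty. The sequence $q_k$ is nonincreasing. In the Rayleigh model, $\EE e^{-\gamma g}=(1+\gamma)^{-1}=e^{-\lambda}$ gives
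\begin{equation}\label{eq:q}
q_k=e^{-\gamma/\rho-\lambda(k-1)}.
\end{equation}

\section{Upper Bound}\label{sec:up}

Let $Y_k$ be the number of feasible sets of size $k$. The union bound, as used in \cite[Theorem 1]{EK}, gives
\begin{equation}\label{eq:union}
\PP(k^*\ge k)\le\mu_k:=\EE Y_k=\binom nk q_k^k\le\Big(\frac{enq_k}{k}\Big)^k .
\end{equation}
If $q_k$ decays slowly, as it does for heavy-tailed fading, the factor $e$ in \eqref{eq:union} costs a constant factor in $k$. The following lemma removes this loss.

\begin{lemma}\label{le:up}
In the general model, suppose that $k_0\to\infty$. For every fixed $\epsilon>0$, a.a.s.\ $k^*<(1+2\epsilon)k_0$.
\end{lemma}

The proof uses a special case of Finner's generalization of H\"older's inequality.

\begin{theorem}[\cite{Fi}]\label{th:finner}
Let each of the events $E_1,\dots,E_N$ be determined by a subfamily of a finite family of independent random variables. If every variable belongs to exactly $j$ of these subfamilies, then $\PP(\bigcap_rE_r)\le\prod_r\PP(E_r)^{1/j}$.
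\end{theorem}

\begin{lemma}\label{le:decay}
For $2\le k<k'$ and every real $h$,
\[
\PP(S_{k'-1}\le H\le h)\le q_k\,\PP(S_{k'-1}\le h)^{(k'-k)/(k'-1)} .
\]
\end{lemma}

\begin{IEEEproof}
Put $N=k'-1$ and $j=k-1$, and arrange the summands of $S_N$ on a cycle. If $S_N\le t$, then each of the $N$ arcs of $j$ consecutive summands has sum at most $t$. Theorem~\ref{th:finner} gives $\PP(S_N\le t)^{j/N}\le\PP(S_j\le t)$. For $t\le h$, it follows that
\[
\PP(S_N\le t)\le\PP(S_j\le t)\,\PP(S_N\le h)^{1-j/N}.
\]
Integrate over $t\le h$ with respect to the law of $H$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{le:up}]
Let $h=(1+\epsilon)k_0$ and $k=\lceil(1+2\epsilon)k_0\rceil$. We may assume $k\le n$. By \eqref{eq:k0},
\[
n\PP(H>h)\,\PP(S_{k_0}\le h)\le nq_{k_0+1}<k_0+1 .
\]
The weak law of large numbers gives $\PP(S_{k_0}\le h)\to1$. Hence the number of links with $H_i>h$ is binomial with mean at most $(1+o(1))k_0$, and a.a.s.\ it is at most $h$. On this event, every set of $k$ links has at least $r=\lceil\epsilon k_0\rceil$ members with $H_i\le h$.

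The weak law also gives $\PP(S_{k-1}\le h)\to0$. By Lemma~\ref{le:decay}, $\PP(S_{k-1}\le H\le h)\le\zeta q_{k_0+1}$ for some $\zeta=o(1)$. The expected number of feasible $k$-sets with at least $r$ such members is therefore at most
\[
\binom nk\binom kr q_{k_0+1}^k\,\zeta^r\le(2e)^k\zeta^r ,
\]
which tends to zero because $r/k$ is bounded away from zero.
\end{IEEEproof}

\section{Lower Bound: A Second Moment Approach}\label{sec:low}

Let $\nu_\ell=\binom k\ell\binom{n-k}{k-\ell}/\binom nk$ be the probability that two independent uniform $k$-sets have exactly $\ell$ common elements. Counting common subsets of size $r$ gives $\sum_\ell\nu_\ell\binom\ell r\le\binom kr(k/n)^r$. Expanding $z^\ell$ in powers of $z-1$, we obtain, for $z\ge1$,
\begin{equation}\label{eq:mgf}
\sum_\ell\nu_\ell z^\ell\le\Big(1+\frac{(z-1)k}{n}\Big)^k\le e^{zk^2/n}.
\end{equation}
We will also use
\begin{equation}\label{eq:nu}
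\sum_{\ell\ge1}\nu_\ell\le\frac{k^2}{n},\qquad
\nu_\ell\le\Big(\frac{k^2}{n}\Big)^\ell,\qquad
\nu_{k-m}\le(kn)^m\Big/\binom nk .
\end{equation}

The first lower bound does not depend on the fading law.

\begin{lemma}\label{le:low}
In the general model, let $1\le k\le n$, $q_k>0$, and $t>0$. Then
\begin{align}
\PP(k^*\ge k)&\ge\exp\Big(-\frac{k^2}{nq_k}\Big),\label{eq:low1}\\
\PP(k^*\le k-t)&\le\exp\Big(\frac{k^2}{nq_k}-\frac{t^2}{4k}\Big).\label{eq:low2}
\end{align}
\end{lemma}

For \eqref{eq:low2} we need the following form of Talagrand's inequality.

\begin{theorem}[{\cite[Section 7.7]{AS}}]\label{th:tal}
Let $X$ be a function of independent coordinates that changes by at most one when one coordinate is changed. Suppose that whenever $X\ge k$, there are at most $k$ coordinates whose values force $X\ge k$. Then $\PP(X\le k-t)\,\PP(X\ge k)\le e^{-t^2/(4k)}$ for all $t>0$.
\end{theorem}

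\begin{IEEEproof}[Proof of Lemma~\ref{le:low}]
Two $k$-sets with $\ell$ common elements involve $2k-\ell$ receivers. By independence across receivers, both are feasible with probability at most $q_k^{2k-\ell}$. Thus $\EE Y_k^2/\mu_k^2\le\sum_\ell\nu_\ell q_k^{-\ell}$. Now \eqref{eq:low1} follows from \eqref{eq:mgf} and $\PP(Y_k>0)\ge\mu_k^2/\EE Y_k^2$.

Take $(H_i,(g_{ji})_{j\ne i})$ as the $i$th coordinate. Changing it does not affect the feasibility of sets that omit $i$, so it changes $k^*$ by at most one. The feasibility of a set is determined by the coordinates of its members. Theorem~\ref{th:tal} and \eqref{eq:low1} therefore give \eqref{eq:low2}.
\end{IEEEproof}

In the Rayleigh model, a receiver that is satisfied in one set is unlikely to be satisfied in a very different set. This effect is measured by
\begin{equation}\label{eq:theta}
\theta=\frac{1+\gamma}{(1+\gamma/2)^2}<1 .
\end{equation}

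\begin{lemma}\label{le:pairs}
In the Rayleigh model, suppose that $k\to\infty$ and $nq_k=\Theta(k)$. Let $D_k$ be the expected number of ordered pairs of distinct, intersecting feasible $k$-sets. Then $D_k=o(\mu_k^2+\mu_k)$.
\end{lemma}

\begin{IEEEproof}
Let $|\A\cap\B|=\ell$ and $m=k-\ell$. A receiver in $\A\cap\B$ sees interference $X+X'$ in $\A$ and $X+X''$ in $\B$, where $X,X',X''$ are independent sums of $\ell-1$, $m$, and $m$ gains. Since $\max(X',X'')\ge(X'+X'')/2$, it is satisfied in both sets with probability
\[
\EE e^{-\gamma(1/\rho+X+\max(X',X''))}
\le e^{-\gamma/\rho}(1+\gamma)^{-(\ell-1)}(1+\gamma/2)^{-2m}=q_k\theta^m .
\]
Consequently,
\[
D_k\le\mu_k^2\sum_{\ell=1}^{k-1}\nu_\ell\,q_k^{-\ell}\,\theta^{\ell(k-\ell)} .
\]
Apply the second bound in \eqref{eq:nu} when $\ell\le k/2$ and the third when $\ell>k/2$. This gives
\[
D_k\le\mu_k^2\sum_{\ell\ge1}\Big(\frac{k^2\theta^{k/2}}{nq_k}\Big)^\ell
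+\mu_k\sum_{m\ge1}\big(knq_k\theta^{k/2}\big)^m .
\]
Both geometric series tend to zero.
\end{IEEEproof}

\section{Optimality Results}\label{sec:opt}

\subsection{Rayleigh Fading}

Define
\begin{equation}\label{eq:s}
s_n=\frac1\lambda\Big(\log n-\log\log n+\log\lambda+\lambda+1-\frac\gamma\rho\Big).
\end{equation}

\begin{theorem}\label{th:ray}
In the Rayleigh model, for every $\lambda,\rho>0$ and every fixed $\epsilon>0$, a.a.s.
\begin{equation}\label{eq:two}
\lfloor s_n-\epsilon\rfloor\le k^*\le\lfloor s_n+\epsilon\rfloor .
\end{equation}
Moreover, for every integer sequence $k=s_n+O(1)$,
\begin{equation}\label{eq:poi}
\PP(k^*\ge k)=1-e^{-\mu_k}+o(1),\qquad\mu_k=\binom nk e^{-k\gamma/\rho-\lambda k(k-1)} .
\end{equation}
\end{theorem}

We use the Chen--Stein bound in the following form.

\begin{theorem}[\cite{AGG}]\label{th:cs}
Let $Y$ count the events that occur in a finite family $(E_\alpha)$. Suppose each $E_\alpha$ is independent of the family of events indexed outside a set $N_\alpha\ni\alpha$. Then
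\[
|\PP(Y=0)-e^{-\EE Y}|\le\sum_\alpha\sum_{\alpha'\in N_\alpha}\PP(E_\alpha)\PP(E_{\alpha'})
+\sum_\alpha\sum_{\alpha'\in N_\alpha\setminus\{\alpha\}}\PP(E_\alpha\cap E_{\alpha'}).
\]
\end{theorem}

\begin{IEEEproof}[Proof of Theorem~\ref{th:ray}]
Let $k=s_n+O(1)$. By \eqref{eq:q} and \eqref{eq:s}, $\log(enq_k/k)=\lambda(s_n-k)+o(1)$. Thus Lemma~\ref{le:pairs} applies, and Stirling's formula gives
\begin{equation}\label{eq:mu}
\log\mu_k=\lambda k(s_n-k)+o(k).
\end{equation}
It suffices to prove \eqref{eq:poi} along subsequences on which $\mu_k$ tends to infinity or is bounded. Disjoint sets are feasible independently, so in the first case Chebyshev's inequality gives $\PP(Y_k=0)\le(\mu_k+D_k)/\mu_k^2\to0$. In the second case, apply Theorem~\ref{th:cs}, taking as neighbors of a set all sets that meet it. By \eqref{eq:nu}, the error is at most $\mu_k^2k^2/n+D_k=o(1)$. This proves \eqref{eq:poi}.

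By \eqref{eq:mu}, $\mu_k\to\infty$ for $k=\lfloor s_n-\epsilon\rfloor$ and $\mu_k\to0$ for $k=\lfloor s_n+\epsilon\rfloor+1$. This proves \eqref{eq:two}.
\end{IEEEproof}

For $\epsilon<1/2$, \eqref{eq:two} leaves at most two values, and this cannot be reduced to one for all $n$. Indeed, for each $k$ let $n$ be the least integer with $\mu_k\ge1$. Then $\mu_k\to1$ and $k=s_n+O(1)$, so $\PP(k^*\ge k)\to1-1/e$.

For comparison, DTBLAS with cross-gain threshold $\delta$ supports about $(\log n)/\Lambda_\delta$ links, where $\Lambda_\delta=\gamma\EE(g\mid g\le\delta)-\log\PP(g\le\delta)$ \cite[Section V]{EK}. Jensen's inequality gives
\[
e^{-\Lambda_\delta}\le\EE\big(e^{-\gamma g}\mathbf 1_{\{g\le\delta\}}\big)<e^{-\lambda}.
\]
Since $\Lambda_\delta$ tends to $\infty$ as $\delta\to0$ and to $\gamma>\lambda$ as $\delta\to\infty$, we have $\inf_\delta\Lambda_\delta>\lambda$. Theorem~\ref{th:ray} thus improves the achievable leading constant at every rate.

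\subsection{General Fading}

\begin{theorem}\label{th:gen}
In the general model, if $k_0\to\infty$, then $k^*/k_0\to1$ in probability.
\end{theorem}

\begin{IEEEproof}
The upper bound is Lemma~\ref{le:up}. For the lower bound, fix $0<\epsilon<1/2$, and let $h=(1-\epsilon)k_0$ and $k=\lfloor(1-2\epsilon)k_0\rfloor$. We show that a.a.s.\ $k^*\ge(1-\epsilon)k$. Since $nq_{k_0}\ge k_0$, one of the following cases holds for each $n$.

\emph{Case 1: $n\PP(H>h)\ge(1-\epsilon)k_0$.} Then a.a.s.\ at least $k$ links have $H_i>h$. Activate the first $k$ of them, a choice that is independent of the cross gains. Each violates \eqref{eq:feas} with probability at most $\PP(S_{k-1}>h)=o(1)$. By Markov's inequality, a.a.s.\ at most $\epsilon k$ of them do so. Removing these leaves a feasible set.

\emph{Case 2: $n\PP(S_{k_0-1}\le H\le h)\ge\epsilon k_0$.} Lemma~\ref{le:decay} with $k'=k_0$ gives
\[
\epsilon k_0\le nq_k\,\PP(S_{k_0-1}\le h)^{2\epsilon}=o(nq_k).
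\]
Hence $k^2/(nq_k)=o(k)$, and \eqref{eq:low2} with $t=\epsilon k$ completes the proof.
\end{IEEEproof}

\begin{corol}\label{co:ex}
Let all gains be i.i.d.\ copies of a unit-mean variable $g$, and fix $\lambda$ and $\rho$.
\begin{enumerate}
\item If $-\log\PP(g\ge x)\sim\alpha x$ as $x\to\infty$, with $\alpha>0$, then $k^*\sim(\log n)/\Lambda$, where $\Lambda=-\log\EE e^{-\alpha\gamma g}$. In particular, $\Lambda=m\lambda$ for Nakagami-$m$ fading, and $\Lambda=\lambda+K(1-e^{-\lambda})$ for Rician fading with factor $K$.
\item If $\PP(g\ge x)\sim bx^{-\alpha}$, with $b>0$ and $\alpha>1$, then $k^*\sim(bn/\gamma^\alpha)^{1/(1+\alpha)}$.
\end{enumerate}
\end{corol}

\begin{IEEEproof}
We have $q_k=\EE\,\bar F(\gamma/\rho+\gamma S_{k-1})$, where $\bar F(x)=\PP(g\ge x)$. In the first case, for every small $\epsilon>0$, $\bar F(x)$ lies between constant multiples of $e^{-(\alpha+\epsilon)x}$ and $e^{-(\alpha-\epsilon)x}$. Hence $q_k=e^{-\Lambda k+o(k)}$. The two examples have $\alpha=m$ and $\alpha=K+1$, and their Laplace transforms at $\alpha\gamma$ are $(1+\gamma)^{-m}$ and $(1+\gamma)^{-1}e^{-K\gamma/(1+\gamma)}$. In the second case, $S_{k-1}/k\to1$ in probability, and $\PP(S_{k-1}\le k/2)$ is exponentially small by the Chernoff bound. Hence $q_k\sim b(\gamma k)^{-\alpha}$. In both cases, compute $k_0$ from \eqref{eq:k0} and apply Theorem~\ref{th:gen}.
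\end{IEEEproof}

\section{Power Control}\label{sec:pc}

We return to Rayleigh fading and let each active transmitter choose any power up to the peak value, with full knowledge of the gains. Call $\A$ \emph{supportable} if there are normalized powers $0<\rho_i\le\rho$ such that
\begin{equation}\label{eq:pc}
g_{ii}\rho_i\ge\gamma\Big(1+\sum_{j\in\A\setminus\{i\}}g_{ji}\rho_j\Big)\quad\text{for all }i\in\A .
\end{equation}
We allow $\rho=\infty$, meaning that any finite powers may be used, and then set $\gamma/\rho=0$. Subsets of supportable sets are supportable. Let $k^*_{\rm pc}$ be the size of the largest supportable set, and define
\begin{equation}\label{eq:st}
\tilde s_n=\frac1\lambda\Big(\log n-\frac12\log\log n+\frac12\log(\pi\gamma\lambda)+\lambda+1-\frac\gamma\rho\Big).
\end{equation}

\begin{theorem}\label{th:pc}
For every $\lambda>0$, $0<\rho\le\infty$, and fixed $\epsilon>0$, a.a.s.
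\[
\lfloor\tilde s_n-\epsilon\rfloor\le k^*_{\rm pc}\le\lfloor\tilde s_n+\epsilon\rfloor .
\]
\end{theorem}

The starting point is an exact formula for the probability $f_k$ that $\{1,\dots,k\}$ is supportable. For a vector $x\in\mathbb R^k$ of logarithmic powers $x_i=\log\rho_i$, put
\[
u_i=\gamma e^{-x_i},\qquad w_{ji}=\gamma e^{x_j-x_i},\qquad v_{ji}=\frac{w_{ji}}{1+w_{ji}},\qquad
\Phi_i(x)=u_i+\sum_{j\ne i}w_{ji}g_{ji}.
\]
Then \eqref{eq:pc} says that $g_{ii}\ge\Phi_i(x)$ for all $i$. Also put $U=\sum_iu_i$ and $W=\sum_{i<j}V(x_i-x_j)$, where
\[
V(t)=\log(1+\gamma e^t)+\log(1+\gamma e^{-t})-2\lambda .
\]
With this notation,
\begin{equation}\label{eq:prod}
\prod_{i\ne j}(1+w_{ji})=e^{\lambda k(k-1)+W}.
\end{equation}

The matrix $M=-(\partial\Phi_i/\partial x_j)$ has diagonal entries $\Phi_i$, off-diagonal entries $M_{ij}=-w_{ji}g_{ji}$, and row sums $u_i$. Any matrix $M$ with nonpositive off-diagonal entries and positive row sums can be written as $\operatorname{diag}(M_{ii})(I-\Pi)$, where $\Pi$ is nonnegative with row sums less than one. Hence
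\begin{equation}\label{eq:det}
0<\det M=\Big(\prod_iM_{ii}\Big)\exp\Big(-\sum_{r\ge1}\frac{\tr\Pi^r}{r}\Big)\le\prod_iM_{ii}.
\end{equation}

\begin{lemma}\label{le:exact}
For fixed cross gains, $\Phi$ is a diffeomorphism of $\mathbb R^k$ onto its image. If $\bar M$ is the matrix with off-diagonal entries $\bar M_{ij}=-v_{ji}$ and row sums $u_i$, then
\begin{equation}\label{eq:exact}
f_k=e^{-\lambda k(k-1)}\int_{\max_ix_i\le\log\rho}e^{-U-W}\det\bar M\,dx .
\end{equation}
\end{lemma}

\begin{IEEEproof}
Let $x\ne x'$. After exchanging them if necessary, $\max_i(x_i-x_i')>0$, and a maximizing index satisfies $\Phi_i(x)<\Phi_i(x')$. Thus $\Phi$ is injective, and its Jacobian does not vanish by \eqref{eq:det}.

Suppose that \eqref{eq:pc} has a solution. Starting from it, run the standard monotone iteration $\rho_i\leftarrow\gamma(1+\sum_{j\ne i}g_{ji}\rho_j)/g_{ii}$ \cite{Ya}. The powers decrease and remain at least $\gamma/g_{ii}$, so they converge to a solution with equality throughout. The set is therefore supportable if and only if $(g_{ii})_i=\Phi(x)$ for some $x$ with $\max_ix_i\le\log\rho$. Changing variables from the direct gains to $x$ gives
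\[
f_k=\int_{\max_ix_i\le\log\rho}\EE\big(e^{-\sum_i\Phi_i(x)}\det M\big)\,dx .
\]
The expectation equals $e^{-U}\prod_{i\ne j}(1+w_{ji})^{-1}$ times the mean of $\det M$ when the $g_{ji}$ are independent exponentials with rates $1+w_{ji}$. Under that law the rows of $M$ are independent and the mean of $M$ is $\bar M$. By multilinearity, the mean of $\det M$ is $\det\bar M$. Now use \eqref{eq:prod}.
\end{IEEEproof}

The next two lemmas show that power control effectively replaces $q_k$ by
\[
\tilde q_k=\sqrt{\pi\gamma k}\;q_k .
\]
For $k=\tilde s_n+O(1)$, equations \eqref{eq:q} and \eqref{eq:st} give $\log(en\tilde q_k/k)=\lambda(\tilde s_n-k)+o(1)$. Therefore
\begin{equation}\label{eq:mut}
\binom nk\tilde q_k^{\,k}=e^{\lambda k(\tilde s_n-k)+o(k)},\qquad ne^{-\lambda(k-1)}=\Theta(\sqrt k).
\end{equation}

\begin{lemma}\label{le:pcup}
For $0<\rho\le\infty$, we have $f_k\le e^{o(k)}\tilde q_k^{\,k}$ as $k\to\infty$.
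\end{lemma}

\begin{IEEEproof}
The integral \eqref{eq:exact} is estimated in Appendix~\ref{ap:up}.
\end{IEEEproof}

\begin{lemma}\label{le:pclow}
Fix $\rho<\infty$ and $\epsilon>0$, and let $k=\lfloor\tilde s_n-\epsilon\rfloor$. Then a.a.s.\ some set of $k$ links is supportable with all powers in $[\rho\exp(-2k^{-2/5}),\rho]$.
\end{lemma}

\begin{IEEEproof}
The argument is given in Appendix~\ref{ap:low}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:pc}]
For $k=\lfloor\tilde s_n+\epsilon\rfloor+1$, Lemma~\ref{le:pcup} and \eqref{eq:mut} give $\binom nkf_k\to0$. This proves the upper bound. For finite $\rho$, the lower bound is Lemma~\ref{le:pclow}. For $\rho=\infty$, apply that lemma with $\epsilon/2$ and a finite peak value $\rho'$ satisfying $\gamma/(\lambda\rho')<\epsilon/2$.
\end{IEEEproof}

By Theorems~\ref{th:ray} and \ref{th:pc}, a.a.s.\ $k^*_{\rm pc}-k^*=\frac1{2\lambda}\log\log n+O(1)$. This unbounded gain is obtained with every power within a factor $1-o(1)$ of the peak.

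\section{Noise-Limited Regime}\label{sec:nl}

In the noise-limited regime of \cite{EK}, the common power is constant and the interference at every active receiver stays bounded. DTBLAS then supports about $\log n/\log\log n$ links. We show that no strategy does better.

Consider Rayleigh fading, fix $\beta>0$, and let $k^*_\beta$ be the size of the largest feasible set that also satisfies $I_i\le\beta$ for all its members. This is the general model with $H_i=\min(g_{ii}/\gamma-1/\rho,\ \beta)$. Let $q_k$ and $k_0$ refer to these tolerances.

\begin{theorem}\label{th:nl}
For fixed $\lambda,\rho,\beta>0$, a.a.s.\ $k_0-2\le k^*_\beta\le k_0+1$. Moreover, $k_0\sim\log n/\log\log n$.
\end{theorem}

\begin{IEEEproof}
For $t\ge0$, we have $\PP(S_k\le t)=\sum_{j\ge k}e^{-t}t^j/j!$. Since $H\le\beta$ and $\PP(H=\beta)>0$, this gives $q_k=\Theta(\beta^{k-1}/(k-1)!)$ and hence the asymptotics of $k_0$. Comparing the series term by term also gives $q_{k+1}\le(\beta/k)q_k$. Therefore
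\[
nq_{k_0+2}\le\beta,\qquad nq_{k_0-2}\ge k_0(k_0-1)(k_0-2)/\beta^2 .
\]
Apply \eqref{eq:union} with $k=k_0+2$ and \eqref{eq:low1} with $k=k_0-2$.
\end{IEEEproof}

The assumption of constant power is essential. Return to the original tolerances and let $\rho=b/\log n$ with a constant $b>\gamma$. Theorem~\ref{th:gen} and \eqref{eq:q} give $\lambda k^*\sim(1-\gamma/b)\log n$. Since a.a.s.\ $\max_ig_{ii}\le2\log n$, every active receiver has interference-to-noise ratio $\rho I_i\le\rho g_{ii}/\gamma\le2b/\gamma$. At this lower power, the interference is at most a constant times the noise, while the throughput remains of order $\log n$.

\section{Conclusion}\label{sec:con}

Under Rayleigh fading, the largest number of links that can share the channel at a fixed rate has been determined to within one link, both for on-off transmission and for arbitrary power control. The corresponding throughputs are $\log n-\log\log n+O(1)$ and $\log n-\frac12\log\log n+O(1)$. For on-off transmission, the equation $k=nq_k$ gives the leading term under every fading law with finite mean. These results concern the optimum itself. In the Rayleigh model, exhaustive search finds an optimal set in time $n^{O(\log n)}$, as it does for the clique step of DTBLAS. We do not know whether $(1-o(1))\lambda^{-1}\log n$ links can be selected in polynomial time at a fixed rate.

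\appendices

\section{Proof of Lemma~\ref{le:pcup}}\label{ap:up}

In both appendices, let $v=\gamma/(1+\gamma)$ and $a=\gamma/(1+\gamma)^2$, so that
\begin{equation}\label{eq:const}
kv\sqrt{\pi/(ak)}=\sqrt{\pi\gamma k}.
\end{equation}
Since $V(t)=\log(1+2a(\cosh t-1))$, the function $V$ is even and increasing in $|t|$, and
\begin{equation}\label{eq:V}
V(t)=at^2+O(t^4)\ \text{ as }t\to0,\qquad V(t)\ge c\min(t^2,|t|)\ \text{ for all }t .
\end{equation}

\subsection{The Determinant}

Replace each row sum $u_i$ of $\bar M$ by $su_i$, $0\le s\le1$, keeping the off-diagonal entries. The determinant vanishes at $s=0$. Its derivative in $s$ is the sum over $i$ of $u_i$ times the principal minor that omits $i$. Each of these minors satisfies \eqref{eq:det}. By the arithmetic-geometric mean inequality,
\[
\det\bar M\le\sum_iu_i\prod_{j\ne i}\bar M_{jj}\le U\Big(\frac{\tr\bar M}{k-1}\Big)^{k-1}.
\]
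The quantity $v_{ij}+v_{ji}-2v$ is a bounded, smooth, even function of $x_i-x_j$ that vanishes at zero. By \eqref{eq:V}, it is at most $CV(x_i-x_j)$. Thus $\tr\bar M\le k(k-1)v+U+CW$, and
\[
\det\bar M\le U(kv)^{k-1}e^{C(U+W)/k}.
\]

Insert this bound in \eqref{eq:exact}, put $\sigma=1-C/k$, and use the coordinates $x_k$ and $y_j=x_j-x_k$, $j<k$. Set $y_k=0$. The function $W$ depends only on $y$. For fixed $y$, we have $dU=-U\,dx_k$, and the power constraint implies $U\ge k\gamma/\rho$. Integrating over $x_k$ gives, for large $k$,
\[
f_k\le C(kv)^{k-1}q_k^kJ,\qquad J=\int_{\mathbb R^{k-1}}e^{-\sigma W}dy .
\]
By \eqref{eq:const}, it remains to prove
\begin{equation}\label{eq:J}
J\le e^{o(k)}\big(\pi/(ak)\big)^{k/2}.
\end{equation}

\subsection{The Integral}

For every $x$, some index $r$ satisfies $\sum_jV(x_j-x_r)\le2W/k$. Permutations of the $k$ indices preserve $W$. They also preserve $dy$, because they act on $y$ as linear maps of finite order. At the cost of a factor $k$, we may therefore restrict $J$ to the region
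\[
W\ge kB/2,\qquad\text{where } B=\sum_{j<k}V(y_j).
\]
We split this region according to whether $B$ exceeds a constant $B_0$.

If $B>B_0$, then $W\ge kB_0/4+kB/4$. By \eqref{eq:V}, this part contributes at most
\[
e^{-\sigma kB_0/4}\Big(\int_{\mathbb R}e^{-\sigma kV(t)/4}dt\Big)^{k-1}\le e^{-\sigma kB_0/4}(C/k)^{(k-1)/2},
\]
with $C$ independent of $B_0$. Fix $B_0$ so large that this is at most $(\pi/(ak))^{k/2}$ for all large $k$.

Now suppose $B\le B_0$. Fix $0<a'<a$, and choose $\delta>0$ so that $\sigma V(t)\ge a't^2$ for $|t|\le2\delta$ and large $k$. All $|y_j|$ are bounded by a constant $R$, and at most $b=\lfloor B_0/V(\delta)\rfloor$ of them exceed $\delta$. Choose $b$ indices less than $k$ that include all these exceptions. There are at most $k^b$ choices. Integrate the chosen coordinates over $[-R,R]$, and retain in $W$ only the pairs among the other $N=k-b$ indices, one of which is $k$.

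On the $N-1$ remaining free coordinates, the form $\sum_{i<j}(y_i-y_j)^2$ has matrix $NI-\mathbf 1\mathbf 1^{\sf T}$, whose determinant is $N^{N-2}$. This part therefore contributes at most
\[
(2Rk)^b(\pi/a')^{(N-1)/2}N^{-(N-2)/2}\le k^{O(1)}\big(\pi/(a'k)\big)^{k/2},
\]
where the implied constant depends on $a'$. Since $a'$ can be arbitrarily close to $a$, \eqref{eq:J} follows.

\section{Proof of Lemma~\ref{le:pclow}}\label{ap:low}

We construct a law $Q$ on the gains of $k$ links under which these links are always supportable. We then apply the second moment method to the sum of its likelihood ratios over all $k$-sets. The symbols $\PP$ and $\EE$ continue to refer to the Rayleigh law.

\subsection{Preliminary Calculations}

Put $\delta=k^{-2/5}$. Let $y_1,\dots,y_k$ be independent centered Gaussians of variance $1/(2ak)$, each conditioned on $|y_i|\le\delta$. Set $x_i=\log\rho-\delta+y_i$, and let $\varphi$ be the density of $x$. Given $x$, draw the cross gains $g_{ji}$ as independent exponentials with rates $1+w_{ji}$, and set $g_{ii}=\Phi_i(x)$. Let $Q$ be the resulting law of the gains. It is invariant under relabeling the links. Uniformly on the support of $\varphi$,
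\begin{equation}\label{eq:unif}
u_i=\gamma/\rho+O(\delta),\qquad \gamma e^{-2\delta}\le w_{ji}\le\gamma e^{2\delta},\qquad v_{ji}=v+O(\delta).
\end{equation}

By Lemma~\ref{le:exact} and \eqref{eq:prod}, the likelihood ratio $L=dQ/d\PP$ is
\begin{equation}\label{eq:L}
L=\frac{\varphi(x)\,e^{U+W+\lambda k(k-1)}}{\det M}\qquad\text{when }(g_{ii})_i=\Phi(x),
\end{equation}
and $L=0$ off the image of $\Phi$. In particular, $L>0$ implies that the links are supportable with powers in the required interval.

Since $\delta\sqrt k\to\infty$, we have $\varphi(x)\le e^{o(k)}(ak/\pi)^{k/2}\exp(-ak\sum_iy_i^2)$. By \eqref{eq:V},
\[
W\le a\sum_{i<j}(y_i-y_j)^2+O(k^2\delta^4)\le ak\sum_iy_i^2+o(k).
\]
Also $U=k\gamma/\rho+o(k)$. Hence the numerator of \eqref{eq:L} is at most $e^{o(k)}(ak/\pi)^{k/2}q_k^{-k}$.

To bound the denominator, let $\mathcal G$ be the event that all cross gains are at most $3\log k$ and $|g_{ii}-kv|\le k^{3/4}$ for all $i$. Under $Q$ and given $x$, a cross gain exceeds $3\log k$ with probability at most $k^{-3}$. Also, $g_{ii}-u_i$ is a sum of $k-1$ independent exponentials with means $v_{ji}<1$ and total mean $kv+O(k^{3/5})$. By Bernstein's inequality, the condition on $g_{ii}$ fails with probability at most $2e^{-c\sqrt k}$. Thus $Q(\mathcal G)\to1$.

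On $\mathcal G\cap\{L>0\}$, the matrix $\Pi$ in \eqref{eq:det} has entries at most $C(\log k)/k$ and row sums $1-u_i/g_{ii}\le1-c/k$. Therefore
\[
\tr\Pi^r=\sum_{i,j}(\Pi^{r-1})_{ij}\Pi_{ji}\le C(\log k)(1-c/k)^{r-1},
\]
and $\sum_r\tr\Pi^r/r=O(\log^2k)$. It follows that $\det M\ge e^{-o(k)}(kv)^k$. Using \eqref{eq:const}, we obtain the deterministic bound
\begin{equation}\label{eq:Lb}
L':=L\,\mathbf 1_{\mathcal G}\le e^{o(k)}\tilde q_k^{-k}.
\end{equation}

\subsection{The Second Moment}

Write $L_\A$ and $L'_\A$ for these functions evaluated on the gains within a $k$-set $\A$, and let $Z=\sum_\A L'_\A$. It suffices to show that a.a.s.\ $Z>0$. We have
\[
\EE Z=\binom nkQ(\mathcal G),\qquad \EE Z^2=\binom nk^2\sum_{\ell=0}^k\nu_\ell R_\ell ,
\]
where $R_\ell=\EE(L'_\A L'_\B)$ for $|\A\cap\B|=\ell$. By independence, $R_0=Q(\mathcal G)^2$. Chebyshev's inequality thus reduces the lemma to
\begin{equation}\label{eq:goal}
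\sum_{\ell=1}^k\nu_\ell R_\ell\to0 .
\end{equation}
Put $m=k-\ell$. We distinguish two ranges.

\emph{Range 1: $0\le m\le k^{1/4}$.} If $L_\B>0$, then \eqref{eq:unif} shows that every $i\in\B\setminus\A$ satisfies
\[
g_{ii}\ge\gamma e^{-2\delta}\sum_{j\in\B\setminus\{i\}}g_{ji}.
\]
These $m$ events are independent of one another and of $L_\A$. Each has probability $(1+\gamma e^{-2\delta})^{-(k-1)}\le e^{-(\lambda-2\delta)(k-1)}$. Applying \eqref{eq:Lb} to $L'_\B$ and using $\EE L_\A=1$, we get
\[
R_\ell\le e^{o(k)}\tilde q_k^{-k}e^{-(\lambda-2\delta)(k-1)m}.
\]
By \eqref{eq:nu} and \eqref{eq:mut},
\[
\nu_\ell R_\ell\le\frac{e^{o(k)}\big(Ck^{3/2}e^{2\delta k}\big)^m}{\binom nk\tilde q_k^{\,k}}\le e^{-\lambda\epsilon k+o(k)},
\]
uniformly in this range, because $\delta km\le k^{17/20}$. These terms sum to $o(1)$.

\emph{Range 2: $m>k^{1/4}$ and $\ell\ge1$.} Let $\C=\A\cap\B$. Given the gains within $\C$, the variables $L_\A$ and $L_\B$ are independent. By symmetry they have the same conditional mean $F$, which is the likelihood ratio of the marginal of $Q$ on those gains. Write $F=\int F_x\varphi(x)\,dx$, where $F_x$ is the likelihood ratio of this marginal given $x=(x_i)_{i\in\A}$. Jensen's inequality gives
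\begin{equation}\label{eq:jen}
R_\ell\le\EE F^2\le\int\EE F_x^2\,\varphi(x)\,dx .
\end{equation}

Given $x$, the gains into different receivers are independent, so $F_x=\prod_{i\in\C}F_{x,i}$. Let $\psi_i$ be the density, under $Q$ and given $x$, of $\sum_{j\in\A\setminus\C}w_{ji}g_{ji}$. This is a sum of $m$ independent exponentials with means $v_{ji}$. Dividing the two densities of $(g_{ji})_{j\in\C}$ gives
\[
F_{x,i}=e^{u_i}e^{T_i}\psi_i(T_i)\prod_{j\in\C\setminus\{i\}}(1+w_{ji}),
\qquad T_i=g_{ii}-u_i-\sum_{j\in\C\setminus\{i\}}w_{ji}g_{ji}.
\]
Now $\EE F_{x,i}^2$ is the mean of $F_{x,i}$ under $Q$ given $x$, and under that law $T_i$ has density $\psi_i$. Hence
\[
\EE F_{x,i}^2=e^{u_i}\Big(\prod_{j\in\C\setminus\{i\}}(1+w_{ji})\Big)\int_0^\infty\big(e^{t/2}\psi_i(t)\big)^2dt .
\]

The function $e^{t/2}\psi_i(t)$ is the convolution of the $m$ functions $v_{ji}^{-1}e^{-(1/v_{ji}-1/2)t}$ on $t\ge0$. Each has integral $(1-v_{ji}/2)^{-1}\ge1$ and supremum $1/v_{ji}\le C$. Bounding the squared $L^2$ norm of the convolution by the product of its $L^1$ and $L^\infty$ norms, we obtain, for large $k$,
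\[
\int_0^\infty\big(e^{t/2}\psi_i(t)\big)^2dt\le C\prod_{j\in\A\setminus\C}(1-v_{ji}/2)^{-2}\le C\big(e^\lambda\theta^{1/2}\big)^m .
\]
The last step uses \eqref{eq:unif}, the identity $(1-v/2)^{-2}=e^\lambda\theta$, and $\theta<1$ from \eqref{eq:theta}.

By \eqref{eq:prod} applied to $\C$ and by \eqref{eq:V}, the product of $1+w_{ji}$ over ordered pairs of distinct elements of $\C$ is at most $\exp(\lambda\ell(\ell-1)+C\ell^2\delta^2)$. Since $\ell\delta^2\le k^{1/5}$, inequality \eqref{eq:jen} yields
\[
R_\ell\le\big(e^{\lambda(k-1)+Ck^{1/5}}\theta^{m/2}\big)^\ell .
\]
Finally, \eqref{eq:nu} and \eqref{eq:mut} give
\[
\nu_\ell R_\ell\le\big(Ck^{3/2}e^{Ck^{1/5}}\theta^{k^{1/4}/2}\big)^\ell .
\]
The base tends to zero, so these terms also sum to $o(1)$. This proves \eqref{eq:goal} and the lemma.

\end{document}
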